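# The Principal W-Algebra of $\mathfrak{psl}_{2|2}$ from its Symplectic Fermions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fehily, Raymond and Ridout obtained the operator product expansions of the principal W-algebra $\mathsf W^k_{\rm pr}$ of $\mathfrak{psl}_{2|2}$ by computer algebra. We derive them by hand, at every noncritical level, without solving for the generators in the BRST complex. The symplectic fermion subalgebra, conformal symmetry and one further commutator determine all the expansions in terms of a single constant. This constant can be read off from the energy-momentum tensor. We also give a short proof of their classification of the irreducible lower-bounded modules.

*Key words:* W-algebras; symplectic fermions; operator product expansions; Zhu algebras

*2020 Mathematics Subject Classification:* 17B69; 81T40

## 1 Introduction

Quantum Hamiltonian reduction [KRW, KW1] attaches a vertex superalgebra to each even nilpotent orbit of $\mathfrak{psl}_{2|2}$. The minimal orbits give the small $N=4$ superconformal algebra, familiar from string theory. The principal orbit gives an algebra $\mathsf W^k_{\rm pr}$ that was recently studied by Fehily, Raymond and Ridout [FRR]. Their central result, [FRR, Theorem 2.1], lists its generators and operator product expansions. From it they deduce a classification of irreducible modules, a collapse to symplectic fermions at $k=\pm\frac12$, and an inverse reduction to the $N=4$ algebra.

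Their proof is a machine calculation. Four cocycles of conformal weight $2$ are found by brute force, and the products of these composite fields are then expanded and rewritten in terms of the generators. For the related rectangular W-superalgebras of type A, one can instead start from explicit generators, such as those given by a matrix Miura transformation, see [CH, R, U]. This also requires multiplying composite fields.

Our aim is to show that $\mathsf W^k_{\rm pr}$ is rigid enough to make these calculations unnecessary. Fixing structure constants through Jacobi identities is an old method, going back to Zamolodchikov [Za] (see [KL] for a modern example). It is very efficient here because of a feature observed in [FRR]: the weight-$2$ generators form a single multiplet under the zero modes of the symplectic fermions. There, this is verified from the explicit generators. We prove it first, from matrix brackets, and derive everything else from it.

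### 1.1 Outline and results

Section 2 proves [FRR, Theorem 2.1] for all $k\neq0$, as Theorem 2.4. It uses two results of Kac and Wakimoto that hold for W-algebras in general: their structure theorem [KW1] and their Sugawara-type formula for the conformal vector [KW2]. There are three steps.

- We construct a field $K$ that generates the weight-$2$ multiplet (Lemma 2.1).
- We compute the constant $a$ in $L_2K=a\mathbb 1$ (Lemma 2.2). An adjointness argument lets us replace $K$ by a three-term expression that need not be a cocycle.
- We show that $a$ determines every operator product expansion. The main calculation (Proposition 2.3) finds the four coefficients of one vector of weight $3$.

Section 3 proves the classification [FRR, Theorem 3.4], as Theorem 3.1. Like the arguments of [FRR], and those of Brown, Brundan and Goodwin [BBG] for $\mathfrak{gl}_{m|n}$, it rests on an ordered monomial basis. However, it needs no operator product expansion among the weight-$2$ primary generators and no search for weight vectors.

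The notation for the generators and the horizontal grading are taken from [FRR], but no result of that paper is used in the proofs. We do not revisit its results on simplicity and inverse reduction.

## 2 Determining the principal W-algebra

### 2.1 A graded basis

Let $\mathfrak g=\mathfrak{psl}_{2|2}$, with invariant form $\langle A,B\rangle=\operatorname{str}(AB)$. Its Killing form and dual Coxeter number vanish. With $\sigma=\left(\begin{smallmatrix}1&0\\0&-1\end{smallmatrix}\right)$ and $\phi=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$, define the following block matrices, taken modulo the identity:

$$
Z=\tfrac12\begin{pmatrix}\sigma&0\\0&\sigma\end{pmatrix},\quad
N=\tfrac12\begin{pmatrix}\sigma&0\\0&-\sigma\end{pmatrix},\quad
F=\begin{pmatrix}\phi&0\\0&\phi\end{pmatrix},\quad
F'=\tfrac12\begin{pmatrix}-\phi&0\\0&\phi\end{pmatrix},
$$

$$
x=\begin{pmatrix}0&-1\\0&0\end{pmatrix},\quad
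y=\begin{pmatrix}0&-\sigma\\0&0\end{pmatrix},\quad
\bar x=\begin{pmatrix}0&0\\-1&0\end{pmatrix},\quad
\bar y=\begin{pmatrix}0&0\\\sigma&0\end{pmatrix}.
$$

Then $F$ is the principal nilpotent and $\operatorname{ad}Z$ gives its grading $\mathfrak g=\mathfrak g_{-1}\oplus\mathfrak g_0\oplus\mathfrak g_1$. Block multiplication shows the following.

- A basis of $\mathfrak g_0$ is $\{N,Z,x,y,\bar x,\bar y\}$. Up to order, its nonzero brackets and pairings are
$$
\begin{gathered}
{}[N,x]=y,\quad [N,y]=x,\quad [N,\bar x]=\bar y,\quad [N,\bar y]=\bar x,\quad [y,\bar x]=-[x,\bar y]=2Z,\\
\langle N,Z\rangle=1,\qquad \langle x,\bar x\rangle=2,\qquad \langle y,\bar y\rangle=-2.
\end{gathered}\tag{2.1}
$$
- A basis of $\mathfrak g_{-1}$ is
$$F',\qquad [x,F'],\qquad [\bar x,F'],\qquad [x,[\bar x,F']]=-F.\tag{2.2}$$
- The centraliser of $F$ is $\operatorname{span}\{x,\bar x\}\oplus\mathfrak g_{-1}$.

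We also give the upper-right block grade $+1$, the lower-left block grade $-1$ and the diagonal blocks grade $0$. This horizontal grading respects the bracket and the form, and $F$ and $Z$ have grade $0$. It therefore passes to the reduction. The word *grade* will always refer to it.

### 2.2 General facts about the reduction

Consider any basic Lie superalgebra and an even nilpotent $F$ whose Dynkin grading, given by $\operatorname{ad}Z$ with $[Z,F]=-F$, is integral. Let $\mathsf V$ be the universal affine vertex superalgebra of $\mathfrak g_{\leqslant0}$ for the form

$$\tau=k\langle\cdot,\cdot\rangle+\tfrac12(\kappa_{\mathfrak g}-\kappa_{\mathfrak g_0})$$

on $\mathfrak g_0$, extended by zero. Here $\kappa$ denotes a Killing form. Give the currents of $\mathfrak g_{-j}$ weight $1+j$. We quote two results.

- [KW1, equation (2.5) and Theorem 4.1]. The W-algebra is the weight-graded vertex subalgebra of BRST-closed elements of $\mathsf V$. It is strongly and freely generated by elements indexed by a homogeneous basis of the centraliser of $F$. The generator indexed by $u\in\mathfrak g_{-j}$ has weight $1+j$. It equals $u$ plus a normally ordered polynomial in the currents of the $\mathfrak g_{-s}$, $0\leqslant s<j$, and their derivatives.
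- [KW2]. For $k\ne-h^\vee$, the conformal vector $L$ of the W-algebra is given in $\mathsf V$ by
$$(k+h^\vee)L=-F+\tfrac12\sum_i{:}u^iu_i{:}+(k+h^\vee)\partial Z-\partial\rho.$$
Here $\{u_i\}$ and $\{u^i\}$ are bases of $\mathfrak g_0$ with $\langle u_i,u^j\rangle=\delta_{ij}$, and $\rho\in\mathfrak g_0$ is defined by $\langle\rho,v\rangle=\frac12\operatorname{str}_{\mathfrak g_{>0}}\operatorname{ad}v$ for $v\in\mathfrak g_0$.

Return to $\mathfrak{psl}_{2|2}$ and fix $k\neq0$. The only nonzero entry of $\kappa_{\mathfrak g_0}$ is $\kappa_{\mathfrak g_0}(N,N)=-4$. Thus $\tau$ agrees with $k\langle\cdot,\cdot\rangle$ on our basis, except that $\tau(N,N)=2$. Moreover $\rho=0$, because the eigenvalues of $\operatorname{ad}N$ and $\operatorname{ad}Z$ on $\mathfrak g_1$ are $(1,-1\,|\,0,0)$ and $(1,1\,|\,1,1)$.

So $\mathsf W^k_{\rm pr}$ has four generators of weight $2$ and two of weight $1$, the latter being $\chi=x/\sqrt k$ and $\bar\chi=\bar x/\sqrt k$. Its conformal vector is

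$$
L=S+T,\qquad T=-\tfrac12{:}\chi\bar\chi{:},\qquad kS=-F+{:}NZ{:}+\tfrac12{:}y\bar y{:}+k\,\partial Z.\tag{2.3}
$$

We expand a field of weight $\Delta$ as $A(z)=\sum_nA_nz^{-n-\Delta}$, and $[\cdot,\cdot]$ is always the superbracket. By (2.1),

$$[\chi_m,\bar\chi_n]=2m\,\delta_{m+n,0},\qquad[\chi_m,\chi_n]=[\bar\chi_m,\bar\chi_n]=0.\tag{2.4}$$

Hence $\chi$ and $\bar\chi$ are symplectic fermions [K] and $T$ is their conformal vector. In particular,

$$\chi_0T=\bar\chi_0T=0,\qquad\chi_1T=\chi,\qquad\bar\chi_1T=\bar\chi,\qquad T_0T=2T,\qquad T_2T=-\mathbb 1.$$

The grading forces $L_1\chi=L_1\bar\chi=0$, so $\chi$ and $\bar\chi$ are primary of weight $1$ for both $L$ and $T$. Therefore $S$ commutes with $\chi$, $\bar\chi$ and $T$.

### 2.3 The weight-2 multiplet

Call the $\mathfrak g_{-1}$-component of a weight-$2$ element of $\mathsf V$ its *leading term*. The modes $x_0$ and $\bar x_0$ act on leading terms by the adjoint action. By free generation, a weight-$2$ element of $\mathsf W^k_{\rm pr}$ with zero leading term lies in $\operatorname{span}\{\partial\chi,\partial\bar\chi,T\}$. Any four homogeneous weight-$2$ elements of $\mathsf W^k_{\rm pr}$ with independent leading terms may thus serve as the weight-$2$ generators.

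**Lemma 2.1.** *There is an even $K\in\mathsf W^k_{\rm pr}$, of weight $2$ and grade $0$, with the following properties, where $\psi=\chi_0K$ and $\bar\psi=\bar\chi_0K$.*

1. *The positive modes of $\chi$ and $\bar\chi$ annihilate $M=\operatorname{span}\{K,\psi,\bar\psi,S\}$.*
2. *$\chi_0\bar\chi_0K=S$, so that $\chi_0\bar\psi=S$ and $\bar\chi_0\psi=-S$.*
3. *$\chi,\bar\chi,K,\psi,\bar\psi,S$ strongly and freely generate $\mathsf W^k_{\rm pr}$.*

*Proof.* Take a generator $K$ of grade $0$ with leading term $F'$. By weight and grade, $\chi_1K=c\chi$ and $\bar\chi_1K=c'\bar\chi$ for some scalars $c$ and $c'$, while the higher modes annihilate $K$. Since $\chi_1$ and $\bar\chi_1$ anticommute, $c=c'$. Replace $K$ by $K-cT$. All positive modes now annihilate $K$, and by (2.4) they also annihilate $\psi$, $\bar\psi$ and $\chi_0\bar\chi_0K$.

By (2.2) and (2.3), both $\chi_0\bar\chi_0K$ and $S$ have leading term $-F/k$. Their difference is thus a multiple of $T$. It is annihilated by $\chi_1$, so it is zero. The last claim follows from (2.2). ∎

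We shall use the following consequences of free generation.

- There is no nonzero element of weight $1$ and grade $0$.
- A basis in weight $2$ and grade $0$ is $\{K,S,T\}$.
- A basis in weight $3$ and grade $1$ is $\{\partial^2\chi,\partial\psi,{:}\chi K{:},{:}\chi S{:}\}$.

In particular, $L_1K=0$ and $L_2K=a\mathbb 1$ for some $a\in\mathbb C$. As the $L_n$ commute with $\chi_0$ and $\bar\chi_0$, the fields $\psi$, $\bar\psi$ and $S$ are primary.

The action of $T$ on $v\in M$ follows from Lemma 2.1(1):

$$T_nv=0\quad(n>0),\qquad T_0v=-\tfrac12\chi_0\bar\chi_0v,\qquad T_{-1}v=\tfrac12(\bar\chi_{-1}\chi_0-\chi_{-1}\bar\chi_0)v.\tag{2.5}$$

Since $S=L-T$, we get $S_0\psi=2\psi$, $S_1\psi=0$, $S_0S=2S$ and

$$S_2K=a\mathbb 1,\quad S_1K=0,\quad S_0K=2K+\tfrac12S,\quad S_{-1}K=\partial K+\tfrac12{:}\chi\bar\psi{:}-\tfrac12{:}\bar\chi\psi{:}.\tag{2.6}$$

We have no explicit formula for $K$, but we can compute $a$ without one.

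**Lemma 2.2.** $a=-3\left(k^2-\frac14\right)$.

*Proof.* Let $K'=F'+\frac14{:}NN{:}+\frac k2\partial N\in\mathsf V$. From (2.1), we have $x_0\bar x_0N=2Z$ and

$$x_0\bar x_0\,{:}NN{:}=-x_0\bigl({:}\bar yN{:}+{:}N\bar y{:}\bigr)=4\,{:}NZ{:}+2\,{:}y\bar y{:}.$$

Together with (2.2) and (2.3), this gives $\chi_0\bar\chi_0K'=S$.

For $u,v\in\mathsf V$ of weight $2$, the product $u_2v$ is a multiple of $\mathbb 1$. The odd derivation $\chi_0$ annihilates it, so $(\chi_0u)_2v=-(-1)^{|u|}u_2\chi_0v$. The same holds for $\bar\chi_0$. Hence

$$a\mathbb 1=S_2K=(\chi_0\bar\chi_0K')_2K=-K'_2\bar\chi_0\chi_0K=K'_2S.$$

Now $F'_2S=0$, since it is a multiple of $\mathbb 1$ and a sum of $Z_0$-eigenvectors with negative eigenvalues. Therefore $K'_2S=\frac14N_1^2S-\frac{3k}2N_2S$. Finally, (2.3) gives

$$kN_1S=(2Z+kN)+\tfrac12x_0\bar y=Z+kN,\qquad N_1^2S=3\cdot\mathbb 1,\qquad N_2S=N_2\partial Z=2k\mathbb 1.$$

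Thus $a=\frac34-3k^2$. ∎

### 2.4 Solving for the operator product expansions

From here on, we work inside $\mathsf W^k_{\rm pr}$. For $u$ and $v$ of weight $2$, the coefficient of $(z-w)^{-n-2}$ in $u(z)v(w)$ is the field of $u_nv$. If $u$ or $v$ is even, skew-symmetry reads

$$
\begin{gathered}
v_2u=u_2v,\qquad v_1u=-u_1v,\qquad v_0u=u_0v-\partial(u_1v),\\
v_{-1}u=-u_{-1}v+\partial(u_0v)-\tfrac12\partial^2(u_1v).
\end{gathered}\tag{2.7}
$$

For even $u$, this gives $u_1u=0$ and $u_{-1}u=\frac12\partial(u_0u)$.

For $u,v\in M$, the commutator formula and Lemma 2.1(1) give

$$[\chi_m,u_n]=(\chi_0u)_{m+n},\qquad\text{hence}\qquad\chi_mu_nv=(\chi_0u)_{m+n}v\quad(m>0),\tag{2.8}$$

and likewise for $\bar\chi$.

**Proposition 2.3.** *The field $K$ of Lemma 2.1 may be chosen so that*

$$K_2K=-\tfrac a4\mathbb 1,\qquad K_0K=\left(\tfrac38-\tfrac a6\right)S+\tfrac a2T,\qquad\psi_2K=0,\qquad\psi_1K=\tfrac a2\chi,\qquad\psi_0K=\tfrac a4\partial\chi,$$

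$$\psi_{-1}K=\tfrac a{12}\partial^2\chi-\tfrac14\partial\psi+{:}\chi K{:}+\tfrac38{:}\chi S{:}.$$

*Proof.* Replacing $K$ by $K+tS$ preserves the properties in Lemma 2.1. By (2.6) and (2.7), it adds $4t$ to the coefficient of $K$ in $K_0K$. We choose $t$ so that

$$X:=K_0K=\beta S+\gamma T$$

for some $\beta,\gamma\in\mathbb C$. The grading gives $\psi_2K=0$, and (2.8) gives

$$\psi_1K=\chi_1X=\gamma\chi,\qquad\psi_0K=\tfrac12\chi_1\partial X=\tfrac\gamma2\partial\chi.$$

Next, write

$$Y:=\psi_{-1}K=p\,\partial^2\chi+q\,\partial\psi+r\,{:}\chi K{:}+s\,{:}\chi S{:}.$$

We apply $\bar\chi_3$, $\bar\chi_1$ and $L_1$ to both sides. On the left, we use (2.8), (2.6) and $[L_1,\psi_{-1}]=2\psi_0$. The results are

$$
\begin{aligned}
\bar\chi_3:&& -a\mathbb 1&=-12p\,\mathbb 1,\\
\bar\chi_1:&& -2K-\tfrac12S&=-2rK-(q+2s)S,\\
L_1:&& \gamma\,\partial\chi&=6p\,\partial\chi+(4q+r)\psi.
\end{aligned}
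$$

Hence $p=\frac a{12}$, $r=1$, $q=-\frac14$, $s=\frac38$ and $\gamma=\frac a2$. Since $[L_2,K_0]=2K_2$, we also have $2K_2K=L_2X=-\gamma\mathbb 1$.

Only $\beta$ remains. By (2.7),

$$K_2\psi=0,\qquad K_1\psi=-\tfrac a2\chi,\qquad K_0\psi=-\tfrac a4\partial\chi,\qquad K_{-1}\psi=-Y.\tag{2.9}$$

Using $[K_m,\chi_n]=-\psi_{m+n}$ and $K_1K=K_1S=0$, we find $K_{-1}\chi=-\psi$ and

$$
\begin{aligned}
K_1\partial^2\chi&=-2\psi,& K_1\partial\psi&=\partial(K_1\psi)+2K_0\psi=-a\,\partial\chi,\\
K_1{:}\chi S{:}&=-\psi_0S=-2\psi,\qquad& K_1{:}\chi K{:}&=-\psi_0K=-\tfrac a4\partial\chi.
\end{aligned}
$$

So $K_1Y=-\left(\frac a6+\frac34\right)\psi$. The commutator formula gives $[K_1,K_{-1}]=\frac12(\partial X)_0+2X_0=X_0$. Applying this to $\psi$ yields

$$2\beta\psi=X_0\psi=-K_1Y+\tfrac a2K_{-1}\chi=\left(\tfrac34-\tfrac a3\right)\psi.$$

Thus $\beta=\frac38-\frac a6$. ∎

Replacing $K$ by a primary field now gives [FRR, Theorem 2.1]. In the statement, all fields on the right-hand sides are evaluated at $w$, and we abbreviate

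$$P=\frac{\mathbb 1}{(z-w)^4}+\frac{{:}\chi\bar\chi{:}}{(z-w)^2}+\frac{\frac12\partial{:}\chi\bar\chi{:}}{z-w}.$$

**Theorem 2.4.** *Let $k\neq0$ and $a=-3(k^2-\frac14)$. Then $\mathsf W^k_{\rm pr}$ has free strong generators $L,H$ (even) and $\chi,\bar\chi,\psi,\bar\psi$ (odd). The conformal vector $L$ has central charge $-2$. The other generators are primary, with $\chi,\bar\chi$ of weight $1$ and $H,\psi,\bar\psi$ of weight $2$. With $S=L+\frac12{:}\chi\bar\chi{:}$, they satisfy*

$$
\begin{gathered}
\chi(z)\chi(w)\sim\bar\chi(z)\bar\chi(w)\sim\chi(z)\psi(w)\sim\bar\chi(z)\bar\psi(w)\sim0,\\
\chi(z)\bar\chi(w)\sim\frac{2\cdot\mathbb 1}{(z-w)^2},\qquad\chi(z)\bar\psi(w)\sim\frac S{z-w},\qquad\bar\chi(z)\psi(w)\sim-\frac S{z-w},
\end{gathered}\tag{2.10a}
$$

$$\chi(z)H(w)\sim\frac{a\chi}{(z-w)^2}+\frac\psi{z-w},\qquad\psi(z)\psi(w)\sim\frac{{:}\chi\psi{:}}{z-w},\tag{2.10b}$$

$$H(z)\psi(w)\sim-\frac a2\left[\frac\chi{(z-w)^3}+\frac{\frac12\partial\chi}{(z-w)^2}+\frac{\frac16\partial^2\chi}{z-w}\right]+\frac{\frac14\partial\psi-{:}\chi\bigl(H+\frac{3k^2}2S\bigr){:}}{z-w},\tag{2.10c}$$

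$$H(z)H(w)\sim a(3k^2-1)P+\frac{7k^2-1}2\left[\frac S{(z-w)^2}+\frac{\frac12\partial S}{z-w}\right],\tag{2.10d}$$

$$\psi(z)\bar\psi(w)\sim-aP-\frac{2H+\frac12S}{(z-w)^2}-\frac{\partial H+\frac14\partial S-\frac12{:}\chi\bar\psi{:}-\frac12{:}\bar\chi\psi{:}}{z-w},\tag{2.10e}$$

*as well as (2.10b) and (2.10c) with $\chi,\psi$ replaced by $\bar\chi,\bar\psi$.*

*Proof.* Set $H=K+aT$. Exchanging $K,S$ for $H,L$ does not change leading terms, so we still have free strong generators. As $L_2S=0$ and $L_2T=-\mathbb 1$, we have $L_2L=-\mathbb 1$ and $L_2H=0$. The central charge is therefore $-2$ and $H$ is primary. Lemma 2.1 and (2.4) give (2.10a) and the first expansion in (2.10b). The others come from Proposition 2.3.

- By (2.8), $\psi_n\psi=-\chi_0\psi_nK$. This is ${:}\chi\psi{:}$ for $n=-1$ and zero for $n\geqslant0$, which completes (2.10b).
- By (2.5), $H_n\psi=K_n\psi$ for $n\geqslant0$ and $H_{-1}\psi=-Y+\frac a2{:}\chi S{:}$. Now ${:}\chi K{:}={:}\chi H{:}$, because $\chi_{-1}^2=0$, and $\frac38-\frac a2=\frac{3k^2}2$. So (2.9) gives (2.10c).
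- By (2.5) and (2.7),
$$
\begin{aligned}
H_2H&=K_2K-a^2\mathbb 1=-a\left(a+\tfrac14\right)\mathbb 1,\\
H_0H&=K_0K-aS+2a^2T=\left(\tfrac38-\tfrac{7a}6\right)S-a\left(a+\tfrac14\right){:}\chi\bar\chi{:}.
\end{aligned}
$$
As $a+\frac14=1-3k^2$ and $\frac38-\frac{7a}6=\frac{7k^2-1}2$, this is (2.10d).
- By (2.8), $\psi_n\bar\psi=-S_nK-\bar\chi_0\psi_nK$. The last term vanishes for $n\geqslant0$, while $\bar\chi_0Y=\frac14\partial S-{:}\chi\bar\psi{:}$. Substituting (2.6) and $K=H+\frac a2{:}\chi\bar\chi{:}$ gives (2.10e).

Finally, make the substitution $(\chi,\bar\chi,\psi,\bar\psi)\mapsto(\bar\chi,-\chi,\bar\psi,-\psi)$ and reverse the grading. The relations (2.4) and Lemma 2.1 continue to hold with the same $K$, $S$, $T$ and $a$. The calculations of this subsection then apply verbatim and give the barred versions of (2.10b) and (2.10c). ∎

Two remarks are in order.

- Given $L$, $\chi$ and $\bar\chi$, the theorem determines the grade-$0$ field $H$ uniquely. Indeed, the difference of two candidates is annihilated by $\chi_0\bar\chi_0$ and $\chi_1$, so it is a multiple of $S$. The candidates thus define the same $\psi$ and $\bar\psi$, and the double pole of (2.10e) shows that they are equal. Our generators are therefore those of [FRR].
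- Lemma 2.2 is the only place where the value of the level enters the structure constants. The collapsing levels $k=\pm\frac12$ found in [FRR] are exactly those at which $K$ is itself primary.

## 3 Lower-bounded $\mathsf W^k_{\rm pr}$-modules

Modules are untwisted and $\mathbb Z_2$-graded, and we identify a module with its parity reversal. A module is *lower bounded* if it is a sum of generalised $L_0$-eigenspaces and the real parts of the eigenvalues attain a minimum. The eigenspaces attaining it form the *top space*. A *highest-weight vector* of weight $(h,\Delta)$ is a common eigenvector of $H_0$ and $L_0$, with these eigenvalues, that is annihilated by $\chi_0$, $\psi_0$ and all positive modes.

### 3.1 Zero modes

We use two standard facts about the Zhu algebra $\mathsf A$ of $\mathsf W^k_{\rm pr}$, see [Zh] and [DK, Sections 2 and 3].

- Taking top spaces gives a bijection between the isomorphism classes of irreducible lower-bounded modules and those of irreducible $\mathsf A$-modules. The image of a field in $\mathsf A$ acts by its zero mode, and the image of $L$ is central.
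- For a freely generated vertex superalgebra, the monomials in the images of the generators, in any fixed order and with odd generators appearing at most once, form a basis of the Zhu algebra.

We denote a field and its image by the same letter. Then $\mathsf A$ inherits the horizontal grading and has basis

$$\bar\chi^{\,i}\bar\psi^{\,j}H^mL^n\chi^p\psi^q,\qquad i,j,p,q\in\{0,1\},\quad m,n\geqslant0.\tag{3.1}$$

It follows that elements of grade $\pm3$ vanish and that elements of positive grade lie in $\mathsf A\chi+\mathsf A\psi$.

The only explicit relations we need come from the action of $\chi_0$ and $\bar\chi_0$, together with $L=S+T$:

$$[\chi,\bar\chi]=0,\quad[\chi,H]=\psi,\quad[\bar\chi,H]=\bar\psi,\quad[\chi,\bar\psi]=-[\bar\chi,\psi]=S=L-\tfrac12\bar\chi\chi.\tag{3.2}$$

### 3.2 Classifying the irreducibles

**Theorem 3.1.** *Let $k\neq0$. An irreducible lower-bounded $\mathsf W^k_{\rm pr}$-module is generated by a highest-weight vector, whose weight $(h,\Delta)$ determines the module up to isomorphism. The top space has dimension $1$ if $\Delta=0$ and dimension $4$ otherwise. Every $(h,\Delta)\in\mathbb C^2$ occurs.*

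*Proof.* Let $U$ be the top space. The central element $L$ has an eigenvector in $U$, so it acts as a scalar $\Delta$. Put $U^+=\ker\chi\cap\ker\psi\subseteq U$. This is nonzero, because any product of three factors from $\{\chi,\psi\}$ vanishes. It is annihilated by all elements of positive grade, including $\chi H$ and $\psi H$, so it is $H$-stable. For $u\in U^+$, (3.2) gives

$$\chi\bar\chi u=0,\qquad\chi\bar\psi u=\Delta u,\qquad\psi\bar\chi u=-\Delta u,\qquad\psi\chi\bar\chi\bar\psi u=\Delta^2u.\tag{3.3}$$

Suppose that $\Delta=0$. Then $\bar\chi$ preserves $U^+$ by (3.3), hence so does $\bar\psi=[\bar\chi,H]$. Thus $U=U^+$, meaning that $\chi$ and $\psi$ act as zero. Exchanging barred and unbarred generators shows that $\bar\chi$ and $\bar\psi$ do too. So $U$ is an irreducible $\mathbb C[H]$-module and has dimension $1$.

Suppose that $\Delta\neq0$, and let $U'\subseteq U^+$ be a nonzero $H$-stable $\mathbb Z_2$-graded subspace. By irreducibility and (3.1),

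$$U=U'+\bar\chi U'+\bar\psi U'+\bar\chi\bar\psi U'.$$

The element $E=\psi\chi\bar\chi\bar\psi$ annihilates the last three summands, since elements of grade $-3$ vanish. It acts on $U^+$ as $\Delta^2$, so $U^+\subseteq EU=U'$. Therefore $U^+$ is an irreducible $\mathbb C[H]$-module, spanned by an $H$-eigenvector $u$.

The vectors $u$, $\bar\chi u$, $\bar\psi u$ and $\bar\chi\bar\psi u$ then span $U$. They are independent: by (3.3), applying $\psi\chi$, $\chi$ and $\psi$ in turn to a linear relation shows that the coefficients of $\bar\chi\bar\psi u$, $\bar\psi u$ and $\bar\chi u$ vanish.

In both cases, $U^+$ is spanned by a highest-weight vector. Expanding products in the basis (3.1) determines the action of $\mathsf A$ on our basis of $U$ from $(h,\Delta)$ alone. This proves uniqueness.

For existence, let $I=\mathsf A\chi+\mathsf A\psi$. The grade-$2$ part of $\mathsf A$ is $\mathbb C[H,L]\chi\psi$, so $I$ is the span of the monomials (3.1) with $(p,q)\neq(0,0)$. It contains all elements of positive grade, so $IH\subseteq I$. Hence $\mathsf A/I$ is a free right $\mathbb C[H,L]$-module of rank $4$. Specialising this right action at $(h,\Delta)$ gives a $4$-dimensional $\mathsf A$-module generated by a highest-weight vector of that weight. Any irreducible quotient of it is the required top space. ∎
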